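# Poisson statistics of entanglement revivals of two-qubit product separable and extended Werner-like states in a white noise qubit environment

Claude

*Autonomous unpublished manuscript*

## Abstract

This study determines when the entanglement of two qubits returns after being dissipated by $N$ environment qubits with random couplings (a white noise environment). Product separable (PS) and extended Werner-like (EWL) states are treated in both mutual and distinct environments. We prove that, as $N\to\infty$, the revivals of concurrence above a fixed level form a Poisson process. The first revival time is therefore exponentially distributed, and we obtain its scale with the exact prefactor. In a mutual environment, this scale grows as $N^{N/2}$ for EWL states and as $N^{N}$ for the PS state, up to explicit exponential and algebraic factors. In a distinct environment, the EWL scale depends only on the total number of environment qubits, whereas the PS state waits longest when they are divided evenly. The PS state revives above every concurrence below one. In a homogeneous environment it can become exactly maximally entangled, contrary to an earlier report.

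## I. Introduction

Entanglement is the resource behind quantum teleportation, dense coding and several cryptographic protocols [1]. It is also fragile, since an environment can remove it completely in a finite time [2]. A finite environment eventually gives it back, and one may ask when.

The simplest setting for this question is Zurek's qubit bath [3]. Cucchietti, Paz and Zurek [4] showed that the coherence of one qubit in this bath typically has a Gaussian decay, and Gedik [5] treated Bell states. Exact two-qubit dynamics in related finite baths were studied in Refs. [6,7].

Alporha, Sese and Gammag [8] followed two interacting qubits prepared in PS or EWL states. From numerical maps of the concurrence, they reported periodic revivals in a homogeneous environment and asymptotic decay in a white noise environment, with a dissipation time set by the width of the coupling distribution. They found that only the PS state is sensitive to how the environment is divided between the two qubits. They also concluded that the PS state never becomes maximally entangled.

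Earlier work on recurrence times gives estimates, averages or bounds. Phase-space volume estimates go back to Hemmer, Maximon and Wergeland [9] and to Peres [10], and Zurek [3] argued for roughly factorial growth in $N$. Campos Venuti [11] computed mean spacings of fidelity recurrences in a Gaussian approximation, which gives a simple exponential in $N$ for fidelities of product form. Riddell, Pagliaroli and Alhambra [12] proved lower bounds on mean spacings. Kotowski and Oszmaniec [13] proved a general upper bound on the first recurrence of a pure state and showed that independent random levels saturate its scaling. None of these works gives the distribution of the first return or addresses entanglement.

Limit distributions are known for a fixed number of frequencies and a shrinking target, where they are described by random lattices [14]. Random lattice statistics in turn become Poissonian in high dimension [15–17], and an exponential law was conjectured for the first return of a large random unitary [18]. Here the concurrence level is fixed while the number of frequencies grows, so the lattice description does not apply. We borrow the moment strategy of Refs. [15,16] and estimate the moments directly.

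The result is a limit law for the whole sequence of entanglement revivals, with exact time scales, for both initial states and both environment geometries of Ref. [8].

Section II introduces the initial states. Sections III A and III B give the results for the mutual and distinct environments, and Secs. III C and III D prove the limit law. Section IV concludes.

## II. Initial states

The system of interest (SOI) consists of two qubits with Pauli operators $X_i,Y_i,Z_i$. In a suitable product basis, every state below has nonzero entries only on the diagonal and antidiagonal. Its concurrence [19] is then [20]

$$C=2\max\{0,\ |\rho_{14}|-\sqrt{\rho_{22}\rho_{33}},\ |\rho_{23}|-\sqrt{\rho_{11}\rho_{44}}\}.\tag{1}$$

As in Ref. [8], the environment starts in a product state in which each qubit has equal weights on $|0\rangle$ and $|1\rangle$.

### A. Product separable state

The PS state is $|{+}{+}\rangle$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$.

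### B. Extended Werner-like states

The EWL states of purity $\lambda$ are

$$W=\lambda|e\rangle\langle e|+\frac{1-\lambda}{4}I_4 .\tag{2}$$

We write $W^{0011}$ when $|e\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$ and $W^{0110}$ when $|e\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$.

## III. Results

### A. Mutual qubit environment

With $\hbar=1$ and $\omega>0$, the Hamiltonian is

$$\hat H=\frac{\omega}{2}Z_1Z_2+\frac12\sum_{k=1}^N(g_kZ_1+h_kZ_2)Z_{\mathcal E_k}.\tag{3}$$

The self-Hamiltonians of Ref. [8] commute with $\hat H$ and generate local unitaries, so we omit them.

Each $Z_{\mathcal E_k}$ acts as an independent fair sign. The SOI therefore undergoes the Ising gate with angle $\theta=\omega t$, together with random rotations about $z$. Let $x_k$ and $y_k$ be $g_kt$ and $h_kt$ reduced modulo $\pi$ to $[-\pi/2,\pi/2)$. This reduction changes the state only by local $Z$ gates. The decoherence factors are

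$$r_1=\prod_k\cos x_k\ge0,\qquad r_2=\prod_k\cos y_k\ge0,\qquad r_\pm=\prod_k\cos(x_k\pm y_k).\tag{4}$$

For EWL states, Eq. (1) gives $C=\max\{0,F\}$ with $F=\lambda|r|-(1-\lambda)/2$. Here $r=r_+$ for $W^{0011}$ and $r=r_-$ for $W^{0110}$. Hence, for $c\ge0$,

$$C>c\iff |r|>e^{-L},\qquad L=\ln\frac{2\lambda}{1-\lambda+2c}.\tag{5}$$

For the PS state, set $\bar r=(r_++r_-)/2$ and $\Delta=(r_--r_+)/2$. Averaging over the signs gives

$$\begin{aligned}4\rho={}&I_4+\bar rX_1X_2+\Delta Y_1Y_2+r_1(X_1\cos\theta+Y_1Z_2\sin\theta)\\&+r_2(X_2\cos\theta+Z_1Y_2\sin\theta).\end{aligned}$$

Equation (1) applies in the basis $|{\pm}{\pm}\rangle$. Positivity of $\rho$ gives $(1\pm\bar r)^2\ge\Delta^2+(r_1\pm r_2)^2$, so the last entry of Eq. (1) is never positive. Thus $C=\max\{0,F\}$, where

$$2F=\sqrt{\Delta^2+(r_1+r_2)^2\sin^2\theta}-\sqrt{(1-\bar r)^2-(r_1-r_2)^2\cos^2\theta}.\tag{6}$$

Differentiating, and using $(1-\bar r)^2-(r_1-r_2)^2\ge\Delta^2$ and $|r_1-r_2|\le r_1+r_2$, shows that $F$ is nondecreasing in $\sin^2\theta$. Consequently

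$$F\le\Phi,\qquad 2\Phi+1:=\text{largest eigenvalue of }\begin{pmatrix}|r_+|&r_1+r_2\\ r_1+r_2&|r_-|\end{pmatrix},\tag{7}$$

with equality when $\theta=\pi/2$ and $r_\pm\ge0$. The function $\Phi$ increases with each matrix entry, and

$$2\Phi+1\le r_1+r_2+\max|r_\pm|.\tag{8}$$

Consider first a homogeneous environment, $g_k=h_k=\Gamma$. By Eq. (7), $C=1$ requires $r_1=r_2=1$, that is, $t=n\pi/\Gamma$. At these times Eq. (6) gives $C=|\sin(n\pi\omega/\Gamma)|$. The PS state therefore becomes maximally entangled exactly when $\omega/\Gamma$ is an odd integer divided by an even one. For example, $\Gamma=2\omega$ gives $C=1$ at $t=\pi/(2\omega)$ for every $N$. This corrects the conclusion of Ref. [8].

In a white noise environment, all couplings are independent and uniform on $[\mu-f,\mu+f]$, with $0<f\le\mu$. Fix a level $c$, with $0\le c<1$ for the PS state, and with $c\ge0$ and $0<L<\infty$ for EWL states. Let

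$$\tau_0=\frac{K_0}{f\sqrt N},$$

where $K_0$ is a sufficiently large constant independent of $\mu$, $f$ and $\omega$. A *revival* is a maximal time interval, beginning after $\tau_0$, on which $C>c$. The choice $c=0$ describes rebirth after sudden death.

**Main result.** *As $N\to\infty$ with the other parameters fixed, the starting times of the revivals, divided by the scale $T$ given below, converge in distribution to a Poisson process of unit rate. Moreover, for every $\xi>0$,*

$$\Pr\big[C(t)\le c\ \text{ for all }\ \tau_0\le t\le \xi T\big]\longrightarrow e^{-\xi}.\tag{9}$$

For EWL states, the scale is

$$T_{\rm EWL}=\frac{2\pi}{\bar\Gamma}\sqrt{\frac{Le^{L}}{N}}\left(\frac{\pi N}{4eL}\right)^{N/2},\tag{10}$$

with $\bar\Gamma^2=4\mu^2+2f^2/3$ for $W^{0011}$ and $\bar\Gamma^2=2f^2/3$ for $W^{0110}$.

For the PS state, define $\chi(A)=A/(1+e^A)$, $p=e^{-a}=\sqrt{2(1+c)}-1$ and $\bar\Gamma^2=\mu^2+f^2/3$. Then

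$$T_{\rm PS}=\frac{e^{\chi(a)}\sqrt{2\pi^3(1+p-a)\,[1-(2+p)\chi(a)]}}{\bar\Gamma\,p(1+p)}\left(\frac{\pi N}{4ea}\right)^{N}.\tag{11}$$

At $c=0$ we have $a=\ln(1+\sqrt2)$, and the prefactor is about $7.8/\bar\Gamma$.

The bound $\tau_0$ on the dissipation time involves the width $f$ but not the mean $\mu$, in line with the observation of Ref. [8]. The revival time depends on the coupling distribution only through $\bar\Gamma$, and it does not depend on $\omega$. By Eq. (5), Eqs. (9) and (10) also give the law of the first recurrence of a single decoherence factor in Zurek's model.

### B. Distinct qubit environment

Now let $N_1$ qubits couple only to the first subsystem and $N_2$ only to the second. We take $N=N_1+N_2$ and let $N_1/N$ tend to a limit in $(0,1)$. Equations (5)–(8) hold with $r_\pm=r_1r_2$, and we set $\bar\Gamma^2=\mu^2+f^2/3$.

The main result holds here as well. For both EWL states, $T$ is given by Eq. (10), regardless of the split. For the PS state, let $p=e^{-a}$ and $q=e^{-b}$, where $a,b>0$ is the unique solution of

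$$(1+p)(1+q)=2(1+c),\qquad \frac{N_1}{2\chi(a)}=\frac{N_2}{2\chi(b)}=:\beta .\tag{12}$$

With the positive constants

$$J=\frac{1+e^a}{a}+\frac{1+e^b}{b}-e^a-e^b,\qquad Q=p+q-\frac{(p-q)^2}{1-pq},$$

the scale is

$$T_{\rm PS}=\frac1{\bar\Gamma}\sqrt{\frac{\pi^3N_1N_2\,JQ}{2(1+c)\,pq\,(N_1^2/a+N_2^2/b)}}\left(\frac{\pi N_1}{4ea}\right)^{N_1/2}\left(\frac{\pi N_2}{4eb}\right)^{N_2/2}.\tag{13}$$

#### Case 1: $N_1=N_2$

Here $a=b$, and the powers in Eq. (13) equal the power in Eq. (10) with $L$ replaced by $2a$. At $c=0$, a mixed EWL state is therefore reborn exponentially sooner than the PS state if $\lambda>(7+4\sqrt2)/17$. It is reborn exponentially later if $1/3<\lambda<(7+4\sqrt2)/17$.

#### Case 2: $N_1\ne N_2$

At fixed $N$, Eq. (12) shows that the logarithm of the product of the two powers in Eq. (13) has derivative $\frac12\ln[(1+e^b)/(1+e^a)]$ with respect to $N_1$. Step 1 below shows that $a>b$ exactly when $N_1>N_2$. Hence the even split gives the longest wait, and any other limiting split shortens it exponentially.

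### C. Phase configurations that carry entanglement

We treat all cases together. Let $\nu\in\mathbb R^D$ list the relevant frequencies, and let $\mathbf x(t)$ be $\nu t$ reduced modulo $\pi$.

- For EWL states, $\mathbf x$ is a single block $x$ of length $N$. Its frequencies are $g_k\pm h_k$ (mutual) or the $N$ couplings (distinct). We put $\Phi=F$.
- For the PS state, $\mathbf x=(x,y)$ and $\nu=(g,h)$ have blocks of lengths $N_1$ and $N_2$. In the mutual case we put $N_1=N_2=N$, so that $b=a$ in Eq. (12).

The $\nu_j$ are independent and bounded, with second moment $\bar\Gamma^2$. Each is uniform on an interval of length $2f$, after conditioning on $h_k$ if $\nu_k=g_k\pm h_k$. We call $\nu$ *typical* if the average of $\nu_j^2$ in each block is within $N^{-1/4}$ of $\bar\Gamma^2$. This has probability tending to one.

In this subsection $\nu$ is fixed and typical, and "measure" means the uniform probability measure on phases modulo $\pi$. The symbols $\kappa$ and $K$ denote positive constants that may change from line to line. We use a time step $\eta=e^{-(\ln N)^2}$. We also use repeatedly that $\cos u\le e^{-u^2/2}$ for $|u|\le\pi/2$.

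**Step 1: the dominant configuration.** Put $A=|x|^2/2$ and $B=|y|^2/2$. In the mutual PS case, also put $z=x\cdot y=2\zeta\sqrt{AB}$; otherwise $z=\zeta=0$. The ball $|x|^2\le 2A$ in $\mathbb R^n$ has volume $\pi^nV_n(A)$, where

$$V_n(A)=\frac{(2A/\pi)^{n/2}}{(n/2)!}\sim\frac1{\sqrt{\pi n}}\left(\frac{4eA}{\pi n}\right)^{n/2}.$$

Thus $A$ has density $nV_n(A)/2A$ under Lebesgue measure divided by $\pi^n$, and likewise for $B$. In the mutual PS case, $\zeta$ is independent of both, with density proportional to $(1-\zeta^2)^{(N-3)/2}$.

Let $\Phi_0(A,B,\zeta)$ be $\Phi$ evaluated at the Gaussian values

$$r_1=e^{-A},\qquad r_2=e^{-B},\qquad r_\pm=e^{-A-B\mp z},$$

or at $r=e^{-A}$ for EWL states. We maximize the exponential part of the density on $\{\Phi_0\ge c\}$. For EWL states the maximum is at $A=L$.

In the distinct PS case, $1+\Phi_0=2e^{-\psi(A)-\psi(B)}$, where $\psi(A)=\ln[2/(1+e^{-A})]$. Parametrize the curve $\Phi_0=c$ by $\psi(A)$. Along it,

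$$\frac{d}{d\psi}\frac{N_1\ln A+N_2\ln B}{2}=\frac{N_1}{2\chi(A)}-\frac{N_2}{2\chi(B)},\qquad \frac{d}{d\psi}\ln\frac{\chi(A)}{\chi(B)}=J(A,B),$$

where $J(A,B)$ is $J$ with $(a,b)$ replaced by $(A,B)$. Since $c\ge0$, we have $e^A\le\coth(B/2)<(1+e^B)/B$, and the same with $A$ and $B$ exchanged. Hence $J(A,B)>0$.

The ratio $\chi(A)/\chi(B)$ thus increases strictly, and it runs from $0$ to $\infty$. (For $c=0$ it behaves as $1/B$ when $A\to0$.) Equation (12) therefore has a unique solution, which is the maximum.

In the mutual PS case we must maximize $\alpha^2=AB(1-\zeta^2)$. With $U=1+2c$, the condition $\Phi_0\ge c$ implies $(U-r_+)(U-r_-)\le(r_1+r_2)^2$. This reads

$$U\cosh(\Sigma+\ln U)-U\cosh z-\cosh(A-B)\le1,$$

where $\Sigma=A+B$ satisfies $\Sigma^2=4\alpha^2+z^2+(A-B)^2$. Because $\sinh u/u$ increases and $U\ge1$, the left side increases strictly with $z^2$ and with $(A-B)^2$ at fixed $\alpha>0$. Setting both to zero gives $\alpha\le a$, with equality only at $A=B=a$, $\zeta=0$.

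We write $V_*=V_N(L)$ for EWL states and $V_*=V_{N_1}(a)V_{N_2}(b)$ for the PS state. Near the PS maximum, use the coordinates

$$w=\psi(A)-\psi(a),\qquad S=w+\psi(B)-\psi(b).$$

The derivatives above give the density

$$\beta^2V_*\,e^{\beta S-\beta Jw^2/2}\;\Big\{\sqrt{N/2\pi}\;e^{-N\zeta^2/2}\Big\}.\tag{14}$$

In Eqs. (14), (17) and (18), braces mark terms present only in the mutual case, and each coefficient is accurate up to a factor $1+o(1)$.

Expanding Eq. (7) shows that a small $\zeta$ adds $a^2p^2(1+p/2)\zeta^2$ to $\Phi_0$. The constraint $\Phi_0\ge c$ becomes $\beta S\le\frac12(2+p)\chi(a)N\zeta^2$. Since $(2+p)\chi(a)\le2ae^{-a}<1$, the constrained maximum is nondegenerate.

**Step 2: other configurations are negligible.** Call $\mathbf x$ *regular* if:

- (R1) each of $A,B,\zeta$ that is present lies within $N^{-0.4}$ of its dominant value;
- (R2) every phase has modulus at most $N^{-0.4}$;
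- (R3) the scalar product of any block of $\nu$ with any block of $\mathbf x$ of equal length has modulus at most $N^{0.1}$.

Call a set *negligible* if its measure is $O(V_*e^{-N^{0.1}})$. We claim that, apart from a negligible set, every point of $\Omega=\{\Phi\ge c-\sqrt\eta\}$ is regular, even with the three bounds halved.

First we bound $R=\max(|x|,|y|)$, which is needed only for the PS state. Put $\epsilon=e^{-R^2/8}$. If both $|x|,|y|\ge R/2$, then $r_1,r_2\le\epsilon$. If instead $|x|<R/2$, then $r_2,|r_\pm|\le\epsilon$, by the triangle inequality on the torus (mutual) or by $r_\pm=r_1r_2$ (distinct). The case $|y|<R/2$ is symmetric.

In each case, Eq. (8) forces some decoherence factor to have modulus at least $1-2\epsilon-2\sqrt\eta$. For large $R$, its phase vector then has squared norm at most $K(\epsilon+\sqrt\eta)$ on the torus. In the distinct case this vector can be taken to be $x$ or $y$. In both cases it is independent of one of $x,y$, whose norm is at most $R$. The part of $\Omega$ with $\ell\le R<\ell+1$ therefore has measure at most

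$$4V_*\,[K(e^{-\ell^2/8}+\sqrt\eta)]^{\kappa N}(K\ell)^N .$$

As $\ell=O(\sqrt N)$, this is below $V_*e^{-N}$ once $\ell$ exceeds a constant. We may thus assume that $R$ is bounded.

Next, in the mutual PS case, there are only boundedly many $k$ with $|x_k|+|y_k|>\pi/2$. Suppose there is at least one, and delete them all. Each decoherence factor is bounded in modulus by the Gaussian value of the shortened vectors. For $r_1$ or $r_2$, the bound improves by a factor $2^{-1/2}$, since some deleted phase exceeds $\pi/4$ in modulus.

Strict monotonicity of $\Phi$ then gives $\Phi_0\ge c+\kappa$ for the shortened vectors. There are $N^{O(1)}$ choices of deleted indices, so by Step 1 these points have measure at most $V_*e^{-\kappa N}$.

For all remaining points, in every case, $\Phi\le\Phi_0$. The maximum of Step 1 is unique and nondegenerate, and the parameters range over a compact set. Hence the violations of (R1) have measure at most $V_*e^{-\kappa N^{0.2}}$. Also, the part of $\{\Phi_0\ge c-1/N\}$ near the maximum has measure at most $N^{O(1)}V_*$.

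Finally, given $(A,B,\zeta)$, each of $x$, $y$ and (in the mutual case) $x\pm y$ is uniform on a sphere. Lévy's inequality [21] states that a 1-Lipschitz function on the unit sphere of $\mathbb R^n$ deviates from its mean by more than $\varepsilon$ with probability at most $Ke^{-\kappa n\varepsilon^2}$. Applied to linear functions, it gives (R2) and (R3) outside a fraction $e^{-\kappa N^{0.2}}$ of directions. This proves the claim.

The same inequality applies to the $\ell^4$ norm, whose fourth power has mean $3/(n+2)$. Take $\varepsilon=N^{-0.3}$ and use $-\ln\cos u=u^2/2+u^4/12+O(u^6)$. Outside a similarly small fraction of directions,

$$-\ln\prod_{k=1}^n\cos x_k=A+\frac{A^2}{n}+o(1/N),\tag{15}$$

and likewise for $y$ and $x\pm y$.

**Step 3: the rate of passages.** Set $\sigma_j^2=2L/N$ for EWL states. For the PS state, set $\sigma_j^2=2a/N_1$ on the first block and $2b/N_2$ on the second. Define

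$$(\nu,\mathbf x)_\sigma=\sum_j\frac{\nu_j\mathbf x_j}{\sigma_j^2},\qquad v^2=(\nu,\nu)_\sigma\sim\bar\Gamma^2\sum_j\sigma_j^{-2}.$$

For $c'=c+o(1/N)$, let $\mathcal B(c')$ be the set of $(\mathbf x,\theta)$ that satisfy (R1) and (R2) with doubled bounds, together with

$$F>c',\qquad 0\le(\nu,\mathbf x)_\sigma<\eta v^2 .\tag{16}$$

The last condition selects the one time step that follows a closest approach to the origin.

We first find the measure $\mathcal P$ of the parameters $(A,B,\zeta,\theta)$ for which $F>c'$ when Eq. (15) holds. For EWL states the condition is $A<L-L^2/N+o(1/N)$, so $\mathcal P\sim V_*e^{-L/2}$.

For the PS state, put $\varphi=\theta-\pi/2$. Equation (6) gives $F=\Phi-(Q/4+o(1))\varphi^2$ for small $\varphi$. With monotonicity in $\sin^2\theta$, this forces $\varphi=O(N^{-0.2})$.

The quartic terms of Eq. (15) lower the allowed $\beta S$ by $(a+b)/2$. In the mutual case they also give $r_\pm=r_1r_2\exp[\mp z-2a^2/N+o(1/N)]$, which lowers $\Phi$ by a further $p^2a^2/N$. The condition $F>c'$ becomes

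$$\beta S<-\frac{a+b}{2}-\frac{\beta Q\varphi^2}{4(1+c)}+\Big\{\chi(a)\Big[\frac{2+p}{2}N\zeta^2-1\Big]\Big\}+o(1).\tag{17}$$

Integrate Eq. (14) over $S$, and then perform the Gaussian integrals over $w$, $\zeta$ and $\varphi$, the last with weight $d\varphi/\pi$. The result is

$$\mathcal P\sim V_*\sqrt{\frac{8(1+c)pq}{JQ}}\ \Big\{\frac{e^{-\chi(a)}}{\sqrt{1-(2+p)\chi(a)}}\Big\}.\tag{18}$$

It remains to impose the last condition in Eq. (16), at fixed $(A,B,\zeta)$. A coordinate of a uniform unit vector in $\mathbb R^n$, multiplied by $\sqrt n$, has density proportional to $(1-u^2/n)^{(n-3)/2}$. This converges uniformly to the standard normal density.

With two blocks, condition on an $x$ obeying (R3) and apply this fact to $h\cdot y$. In the mutual case, use the component of $y$ orthogonal to $x$, since the parallel component shifts $h\cdot y$ only by $o(1)$. Averaging over $x$ shows that $(\nu,\mathbf x)_\sigma/v$ has density $(2\pi)^{-1/2}+o(1)$ near zero. The exceptional fraction of directions in Step 2 is smaller than $\eta$ by more than any power of $N$. Therefore

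$$\operatorname{meas}\mathcal B(c')\sim\frac{\eta v\mathcal P}{\sqrt{2\pi}}\sim\frac{\eta}{T},\tag{19}$$

with $T$ as in Eqs. (10), (11) and (13), uniformly in typical $\nu$.

Equation (19) also holds if the set is enlarged or shrunk by $\eta^2$ in each coordinate of $(\nu,\mathbf x)$ and by $\omega\eta$ in $\theta$. Such changes move $F$ by $o(1/N)$ and the ends of the interval in Eq. (16) by $o(\eta v^2)$.

### D. Statistics of the revivals

The frequencies are now random. Put $\tau_1=e^{\sqrt N}$ and $M=\lfloor e^{N^{1/4}}\rfloor$. Note that $\tau_1$, $M$, $1/\eta$ and $TV_*$ are all $e^{o(N)}$.

A time $t\in\eta\mathbb Z$ with $t\ge\tau_1$ is *counted* if $\nu$ is typical and $(\mathbf x(t),\omega t)\in\mathcal B(c')$. For a bounded interval $I\subset(0,\infty)$, let $\mathcal N$ be the number of counted times in $TI$.

**Step 4: no early returns.** Take the $n\ge\kappa N$ frequencies of any one decoherence factor, and let $\|\nu t\|$ be the Euclidean norm of their reduced phases. Each phase has density at most $1/\pi+1/(2ft)$. For a fixed $R_1$, Markov's inequality applied to $e^{-n\|\nu t\|^2}$ gives

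$$\Pr[\|\nu t\|\le R_1+1]\le\Big[e^{(R_1+1)^2}\Big(\frac1\pi+\frac1{2ft}\Big)\sqrt{\frac\pi n}\Big]^n\le e^{-n}$$

for $t\ge\tau_0$, provided $K_0$ and $N$ are large.

Let $\mathcal A$ be the event that $\|\nu t\|>R_1$ throughout $[\tau_0,\tau_1]$ for every decoherence factor. A union bound over the grid gives $\Pr[\mathcal A^c]\le e^{-\kappa N}$.

Choose $R_1$ large. On $\mathcal A$, Eqs. (5) and (8) give $C\le c$ throughout $[\tau_0,\tau_1]$.

Also, on $\mathcal A$, two counted times $t<t'$ are more than $\tau_1$ apart. Otherwise (R1) gives $\|\nu(t'-t)\|\le R_1$ on the first block, so $t'-t<\tau_0$. By (R2), no phase then wraps around between $t$ and $t'$. Hence $(\nu,\mathbf x)_\sigma$ grows by $v^2(t'-t)\ge\eta v^2$, contradicting Eq. (16).

**Step 5: nonresonant times.** Fix $k$. Call $\mathbf t=(t_1,\dots,t_k)$ *nonresonant* if $|m\cdot\mathbf t|\ge\tau_1$ for all nonzero $m\in\mathbb Z^k$ with $|m|_\infty\le M$.

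We use the Erdős–Turán–Koksma inequality [22]. For a probability measure on the $k$-torus with Fourier coefficients $\hat P(m)$, the probability of any box differs from its normalized volume by at most

$$K_k\Big(M^{-1}+\sum_{0<|m|_\infty\le M}|\hat P(m)|\Big).$$

Condition $\nu_j$ to lie in a subinterval of length between $\eta^2/2$ and $\eta^2$ on which it is uniform. For nonresonant $\mathbf t$, the relevant coefficients $\mathbb E\,e^{2i\nu_jm\cdot\mathbf t}$ are $O(1/(\eta^2\tau_1))$, so the error is $O(1/M)$. Every cube of side comparable to $\eta^2$ thus receives its uniform probability up to a factor $1+o(1/N)$.

Now multiply over the $D$ independent frequencies. Up to a factor $1+o(1)$ and displacements of at most $\eta^2$, the vectors $\mathbf x(t_1),\dots,\mathbf x(t_k)$ are uniform, independent of each other, and independent of $\nu$.

The grid angles $\omega t$ sweep the circle in steps of $\omega\eta$. Hence Eq. (19) and its stability give

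$$\sum_{\mathbf t\ \rm nonresonant}\Pr[t_1,\dots,t_k\text{ counted}]\longrightarrow|I|^k,\tag{20}$$

where each $t_i$ runs over the grid in $TI$. Here we restored the resonant tuples in the sum of products of uniform measures. They number at most $T^{k-1}e^{o(N)}$, and each contributes at most $V_*^ke^{o(N)}$, so they add $o(1)$.

**Step 6: resonant times.** Call a tuple *separated* if its entries are at least $\tau_1$ and differ pairwise by at least $\tau_1$. We show that separated resonant tuples contribute $o(1)$ to the true probabilities.

Choose a maximal nonresonant subtuple, say $t_1,\dots,t_l$ with $1\le l<k$. Each other time satisfies a resonance with these in which its own coefficient is nonzero. It therefore has only $e^{o(N)}$ possible values, and there are at most $T^le^{o(N)}$ such tuples.

Keep one further time, and write $\mathbf t=(t_1,\dots,t_{l+1})$. Let

$$\mathcal R=\{m\in\mathbb Z^{l+1}:\ |m|_\infty\le N,\ |m\cdot\mathbf t|<\tau_1/(2N)\}.$$

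Every nonzero element of $\mathcal R$ has $m_{l+1}\neq0$. For $m,m'\in\mathcal R$, the vector $m'_{l+1}m-m_{l+1}m'$ must vanish, since otherwise it would be a resonance among $t_1,\dots,t_l$. Hence $\mathcal R\subset\mathbb Zm_0$ for one primitive vector $m_0$.

If $\mathcal R\ne\{0\}$, then $m_0\in\mathcal R$. Separation excludes $\pm e_i$ and $\pm e_i\pm e_j$, so $|m_0|^2\ge3$.

Put $d_j=\sigma_j\sqrt{2/\pi}$ and introduce the periodic Gaussian

$$G_j(u)=\sum_{n\in\mathbb Z}e^{-(u-n\pi)^2/2\sigma_j^2}=d_j\sum_{n\in\mathbb Z}e^{-2\sigma_j^2n^2}e^{2inu}.$$

Expand $\mathbb E\prod_iG_j(\nu_jt_i)$ in this series. The terms with $|m|_\infty>N$ sum to $o(d_j^{l+1})$, because $\sigma_j^2\ge\kappa/N$. The other terms outside $\mathcal R$ do so too, because $|\mathbb Ee^{2i\nu_js}|\le1/(2f|s|)$. Bounding the sum over $\mathbb Zm_0$ by its central term plus an integral, we obtain

$$\mathbb E\prod_{i=1}^{l+1}G_j(\nu_jt_i)\le d_j^{\,l+1}\Big(1+\frac1{\sqrt3\,d_j}+o(1)\Big)=d_j^{\,l}\big(3^{-1/2}+o(1)\big).$$

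At a counted time, (R1) gives $\prod_jG_j(\nu_jt)\ge e^{-D/2-o(N)}$. Also $V_*=e^{D/2+o(N)}\prod_jd_j$. Markov's inequality and the independence of the $\nu_j$ yield

$$\Pr[t_1,\dots,t_{l+1}\text{ counted}]\le V_*^{\,l}\left(\frac e3\right)^{D/2}e^{o(N)}.\tag{21}$$

Since $e<3$, the sum over $T^le^{o(N)}$ tuples tends to zero.

**Step 7: the Poisson limit.** Let $\mathcal N_k$ be the number of ordered separated $k$-tuples of counted times in $TI$. Equations (20) and (21) give $\mathbb E\mathcal N_k\to|I|^k$. On $\mathcal A$, the variable $\mathcal N_k$ equals $\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)$.

To control $\mathcal A^c$, let $\mathcal N'$ be the largest size of a separated set of counted times. Its $k$th falling factorial is at most $\mathcal N_k$, so each of its moments is bounded. Since $\mathcal N\le(2\tau_1/\eta+1)\mathcal N'$, the Cauchy–Schwarz inequality gives

$$\mathbb E[\mathcal N^k1_{\mathcal A^c}]\le e^{o(N)}\Pr[\mathcal A^c]^{1/2}\to0 .$$

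All factorial moments of $\mathcal N$ therefore converge to those of a Poisson variable of mean $|I|$. Letting each $t_i$ range over its own interval gives the mixed moments in the same way. The counts in disjoint intervals thus converge to independent Poisson variables.

**Step 8: from counted times to revivals.** The function $\Phi$ changes by $O(N\eta)$ in one time step. Every time with $C>c$ therefore has a grid neighbour whose phases lie in $\Omega$, together with their $\eta^2$-neighbourhood.

Apply Step 2, and Step 5 with $k=1$. Because $(T/\eta)V_*e^{-N^{0.1}}\to0$, with probability tending to one every $t\in[\tau_1,\xi T]$ with $C(t)>c$ has regular phases. We assume this event, the event $\mathcal A$, and typicality of $\nu$.

Take such a time $t$, and consider $t+s$ with $|s|\le N^{-0.8}$. In this window, $F$ is a smooth function of $\theta$ and of the exponents $\gamma_i=-\ln|r_i|$. There is one exponent for EWL states, two in the distinct PS case and four in the mutual PS case. Near the dominant point, $\partial F/\partial\gamma_i\le-\kappa$.

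Let $x^{(i)}(s)$ and $\nu^{(i)}$ be the phases and frequencies of $r_i$. Regularity gives

$$\gamma_i'=\nu^{(i)}\!\cdot x^{(i)}(s)+O(N^{-0.4})=O(N^{0.2}),\qquad \gamma_i''\ge|\nu^{(i)}|^2 .$$

It follows that $F''\le-\kappa N$ throughout the window.

By (R3), the closest approach $(\nu,\mathbf x)_\sigma=0$ occurs at some $s_0=O(N^{-0.9})$. At $s_0$ we have $\nu^{(i)}\cdot x^{(i)}=O(N^{0.1})$ and $\partial_\theta F=O(N^{-0.2})$. Each $\partial F/\partial\gamma_i$ is within $O(N^{-0.4})$ of its dominant value.

With those dominant values, $\sum_i(\partial F/\partial\gamma_i)\,\nu^{(i)}\cdot x^{(i)}$ is proportional to $(\nu,\mathbf x)_\sigma$. This follows from Eq. (12) and, in the mutual case, from the equality of the coefficients of $\gamma_+$ and $\gamma_-$. Hence $F'(s_0)=O(N^{-0.2})$, and concavity gives

$$\max_sF(s)\le F(s_0)+O(N^{-1.4}).$$

The first grid time at or after $t+s_0$ is therefore counted at level $c'=c-N^{-1.1}$. Conversely, every time counted at level $c'=c+N^{-1.1}$ lies in a revival.

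Now take two times in $[\tau_1,\xi T]$ with $C>c$ that are within $\tau_1$ of each other. As in Step 4, they are within $\tau_0$, and (R3) then puts them within $O(N^{-0.9})$. By concavity they belong to the same revival. Revivals thus have length $O(N^{-0.9})$, and different revivals are at least $\tau_1$ apart.

The number of revivals starting in $TI$ consequently lies between the counts at levels $c+N^{-1.1}$ and $c-N^{-1.1}$, taken on a slightly smaller and a slightly larger interval. These counts are ordered, and their limiting means differ by an arbitrarily small amount. The revivals therefore have the Poisson limit of Step 7. Together with Step 4, this proves the main result and Eq. (9) for both environments. ∎

## IV. Conclusion

We determined the long-time entanglement of PS and EWL states in mutual and distinct white noise environments. With probability tending to one, the concurrence falls to any admissible level $c$ or below within a time of order $1/(f\sqrt N)$. It later exceeds that level again in brief revivals that form a Poisson process, with the time scales of Eqs. (10), (11) and (13).

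The asymptotic decay reported in Ref. [8] is thus a long but finite interval whose length has an exponential limit law. The PS state reaches every concurrence below one in a white noise environment, and it reaches one exactly in suitable homogeneous environments. The two families of states differ instead in their waiting times. In a mutual environment, EWL states need $N$ phases to realign, while the PS state needs $2N$.

The limit law concerns $N\to\infty$ at fixed width $f$, with unbiased environment qubits that do not interact with each other. Possible extensions include the mixed environment of Ref. [8], the crossover to periodic revivals when $f$ shrinks with $N$, and multipartite systems.
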